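\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EJ}{\check{J}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\add}{add}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
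\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title{Higher Order Connections and Star Products over Arbitrary Exterior Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any exterior algebra, the $n$-connections on a module $E$ are in bijection with the connections on $J^{n-1}E$ that satisfy two identities.
This removes all flatness, exactness and representability hypotheses from a theorem of Flood, Mantegazza and Winther.
Their form of the curvature condition remains correct without hypotheses for $n\le 3$, and fails for every $n\ge 4$.
We then show, again without hypotheses, that a system of higher order connections is equivalent to a Fedosov connection, to a quantization with values in jet lifts, and to a star action of first order operators on symbols.
Under a finiteness condition, which cannot be omitted, it is also equivalent to a star product together with a Schr\"odinger representation.
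For $E=A$ we determine exactly when two systems have the same star product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A connection on a vector bundle splits its first jet projection, and a higher order connection splits one of the subsequent projections.
Classically, such a splitting has two further descriptions.
It is a connection on a jet bundle, subject to constraints (cf.\ \cite{Eas,JR}), and it is a rule which assigns a differential operator to each symbol (cf.\ \cite{Pal,Lyc}).
Given such rules in all orders, the composition of operators becomes a star product on symbols.

Flood, Mantegazza and Winther carried this picture over to an algebra $A$ with an exterior algebra $\Omega^\bullet$ in \cite{FMW25}, using the jet functors and symbols of \cite{FMW22,FMW23}.
Their correspondence between $n$-connections on $E$ and connections on $J^{n-1}E$ is \cite[Theorem~4.18]{FMW25}.
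For $n>1$, it assumes that $\Omega^1$ and $\Omega^2$ are flat, that $J^nE$ represents differential operators, that the $n$-jet sequence is exact, and that further exactness conditions hold in orders $n-1$ and $n-2$.
Their correspondence with quantizations, \cite[Theorem~5.7]{FMW25}, assumes representability and a split exact $n$-jet sequence.
These are real restrictions.
For instance, representability fails on the affine line in characteristic $\ell$ as soon as $n\ge\ell$.
Finally, \cite[\S5.4]{FMW25} constructs a star product from a quantization, but does not recover connections from a star product.
Our aim is to determine what holds when nothing is assumed, and to supply this converse.

In \S\ref{s:spencer} we describe the jet modules by a universal property which is insensitive to flatness.
In \S\ref{s:connections} we obtain the correspondence with connections on jet modules for all $\Omega^\bullet$, $E$ and $n$, cf.\ Theorem~\ref{th:conn}.
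The curvature condition there is that the jet projection annihilates the curvature, whereas \cite{FMW25} asks for the curvature to take values in $\Omega^2S^{n-1}E$.
The two agree under the hypotheses of \cite{FMW25}, and always for $n\le3$.
For every $n\ge4$, the second one gives a false statement in general, cf.\ Proposition~\ref{pr:counter}.
We also show that a system of higher order connections forces all jet sequences to be exact, and we give a necessary and sufficient condition for extending a system by one order, cf.\ Proposition~\ref{pr:obstruction}.

Quantization is the subject of \S\ref{s:quant}.
Theorem~\ref{th:quant} classifies the natural $n$-quantizations of \cite{FMW25} without hypotheses.
In general their existence neither implies nor follows from that of $n$-connections, cf.\ Examples~\ref{eg:field} and~\ref{eg:martinet}.
The equivalence is restored, in full generality, if operators are replaced by their jet lifts, cf.\ Theorem~\ref{th:main}.
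The converse for star products is Theorem~\ref{th:star}.
It needs $\Omega^2E$ and the modules $S^nE$ to be summands of finite sums of copies of $E$.
Example~\ref{eg:field} shows that this assumption cannot be dropped.

Several ideas used below have classical sources.
Our towers are a graded form of Deligne's $\lambda$-connections (cf.\ \cite{Sim}), and their universal property is a form of the cofreeness of jets (cf.\ \cite{Mar}, and \cite{GP} for the graded jet comonad).
Flat connections with leading term $-\delta$ are due to Fedosov \cite{Fed}; for their relation with splittings of jets on manifolds, see \cite{EW,LSX}.
Recovering a differential from the quadratic relations of a filtered algebra is the idea behind Positselski's nonhomogeneous Koszul duality \cite{Pos}, although we assume neither that the symbol algebra is quadratic nor that it is Koszul.
Homogeneous star products on cotangent bundles and their operator representations are studied in \cite{BNW}, and those on duals of Lie algebroids are classified in \cite{DES}.

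\subsection{Notation and terminology}
Let $\bk$ be a commutative ring and $A$ a unital associative $\bk$-algebra.
Let $\Omega^\bullet$ be an exterior algebra, i.e.\ a differential graded algebra generated by $\Omega^0=A$ and $dA$.
Modules are left $A$-modules, $\Hom$ and $\End$ denote $A$-linear maps, and $\Omega^m$ also denotes the functor $\Omega^m\otimes_A-$.
Throughout, $E$ is an arbitrary module.

The symmetric forms are $S^0E=E$, $S^1E=\Omega^1E$, and
\[
S^{n+1}E=\ker\left(\delta\colon\Omega^1S^nE\to\Omega^2S^{n-1}E\right).
\]
Here $\delta\colon S^nE\to\Omega^1S^{n-1}E$ is the inclusion, extended by $\delta(\omega\otimes s)=(-1)^{\deg\omega}\omega\wedge\delta s$.
We write $J^nE$ for the holonomic jets of \cite{FMW22}, with prolongation $j^n$, and we set $J^{-1}E=S^{-1}E=0$.
The \emph{$n$-jet sequence} is
\[
0\longrightarrow S^nE\xrightarrow{\ \iota^n\ }J^nE\xrightarrow{\ \pi\ }J^{n-1}E\longrightarrow0.
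\]
We omit the indices of $\pi$ and of the Spencer operators $\Sp\colon\Omega^mJ^nE\to\Omega^{m+1}J^{n-1}E$ when they are clear.
An \emph{$n$-connection} is an $A$-linear section $C^n$ of $\pi\colon J^nE\to J^{n-1}E$.
A \emph{system of higher order connections} is a sequence $(C^n)_{n\ge1}$ of these.
Finally,
\[
\Diff^n(E,F)=\{\varphi j^n\mid\varphi\in\Hom(J^nE,F)\},\qquad\Symb^n=\Diff^n/\Diff^{n-1},\qquad\EJ^nE=Aj^n(E)\subseteq J^nE.
\]
Representability means that $\EJ^nE=J^nE$.

\section{Spencer operators and the universal property of jets}\label{s:spencer}
\subsection{Spencer operators on holonomic jets}
\begin{defi}
Let $p\colon M\to N$ be $A$-linear.
A \emph{$p$-connection} is a $\bk$-linear map $D\colon M\to\Omega^1N$ with $D(am)=da\otimes pm+aDm$.
It extends to $D\colon\Omega^kM\to\Omega^{k+1}N$ by
\begin{equation}\label{eq:ext}
D(\omega\otimes m)=d\omega\otimes pm+(-1)^k\omega\wedge Dm.
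\end{equation}
\end{defi}
A connection $\nabla$ is an $\id$-connection.
Its extension is written $d_\nabla$, and its curvature $R_\nabla=d_\nabla\nabla$ is $A$-linear.
The Spencer operator is a $\pi$-connection, extended by \eqref{eq:ext}, cf.\ \cite[Proposition~3.3]{FMW25}.
If $D'$ is a $p'$-connection and $f,g$ are $A$-linear, then \eqref{eq:ext} gives
\begin{equation}\label{eq:nat}
gp=p'f\quad\text{and}\quad\Omega^1(g)D=D'f\qquad\Longrightarrow\qquad\Omega^{k+1}(g)D=D'\Omega^k(f).
\end{equation}

The map $(\pi,\Sp)$ identifies $J^1M$ with $M\oplus\Omega^1M$ as a $\bk$-module, cf.\ \cite[\S2.2.1]{FMW22} and \cite[Remark~3.6]{FMW25}.
In these coordinates,
\[
a(m,\alpha)=(am,\,a\alpha+da\otimes m),\qquad j^1m=(m,0),\qquad\iota^1\alpha=(0,-\alpha).
\]
Thus an $A$-linear map $M\to J^1N$ is the same as a pair consisting of an $A$-linear map $p$ and a $p$-connection.
\begin{lemma}\label{le:pairs}
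For $n\ge1$, the submodule $J^nE\subseteq J^1J^{n-1}E$ is
\begin{equation}\label{eq:pairs}
J^nE=\{(\xi,\alpha)\in J^{n-1}E\oplus\Omega^1J^{n-1}E\mid\Omega^1(\pi)\alpha=\Sp\xi,\ \Sp\alpha=0\}.
\end{equation}
Moreover, $\pi(\xi,\alpha)=\xi$, $\Sp(\xi,\alpha)=\alpha$, $j^ne=(j^{n-1}e,0)$, and $\iota^ns=(0,-\Omega^1(\iota^{n-1})\delta s)$.
\end{lemma}
\begin{proof}
For $n=1$ the conditions are empty.
For $n\ge2$, by \cite[Lemma~3.21]{FMW25}, an element $\eta=(\xi,\alpha)$ lies in $J^nE$ if and only if it is sesquiholonomic and $\Sp\alpha=0$.
Being sesquiholonomic means that $J^1(\pi)\eta=(\pi\xi,\Omega^1(\pi)\alpha)$ equals the image $(\pi\xi,\Sp\xi)$ of $\xi$ in $J^1J^{n-2}E$.
The remaining formulas are the recursive definitions of the four maps, written in these coordinates.
\end{proof}

\subsection{Spencer towers}
\begin{defi}
A \emph{Spencer tower} is a sequence of modules $(M_n)_{n\ge0}$, with $A$-linear maps $p\colon M_n\to M_{n-1}$ and $p$-connections $D\colon M_n\to\Omega^1M_{n-1}$, such that $\Omega^1(p)D=Dp$ and $DD=0$.
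A \emph{morphism} of towers is a sequence of $A$-linear maps commuting with $p$ and $D$.
\end{defi}
By Lemma~\ref{le:pairs}, $(J^\bullet E,\pi,\Sp)$ is a tower.
So is $(S^\bullet E,0,-\delta)$, and $\iota^\bullet$ is a morphism between them.
Any shift $M_{n+\bullet}$ of a tower is a tower.
\begin{prop}\label{pr:univ}
Let $M_\bullet$ be a Spencer tower.
Every $f\in\Hom(M_0,E)$ extends uniquely to a morphism $f_\bullet\colon M_\bullet\to J^\bullet E$.
If $p=0$, it also extends uniquely to a morphism $M_\bullet\to S^\bullet E$.
\end{prop}
\begin{proof}
A morphism must satisfy $f_n=(f_{n-1}p,\,\Omega^1(f_{n-1})D)$, which gives uniqueness.
This formula defines an $A$-linear map to $J^1J^{n-1}E$.
By induction and \eqref{eq:nat},
\[
\Omega^1(\pi)\Omega^1(f_{n-1})D=\Omega^1(f_{n-2})Dp=\Sp f_{n-1}p,\qquad\Sp\,\Omega^1(f_{n-1})D=\Omega^2(f_{n-2})DD=0.
\]
Hence $f_n$ has values in $J^nE$.
For the second statement take $f_n=-\Omega^1(f_{n-1})D$, which has values in $\ker\delta$ by the second computation.
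\end{proof}

\subsection{Exactness of jet sequences}
\begin{lemma}\label{le:exact}\
\begin{enumerate}
\item The $n$-jet sequence is right exact for $n\le2$.
\item If $E$ has a $k$-connection for each $1\le k\le n$, then the $k$-jet sequence is split exact for each $k\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequences of orders $0$ and $1$ are exact.
Let $k\ge2$, and suppose that the $(k-1)$-jet sequence is right exact and that $\Omega^2(\iota^{k-2})$ is injective.
We claim that $\ker\pi=\im\iota^k$ in $J^kE$.
Indeed, if $(0,\alpha)\in J^kE$, then $\Omega^1(\pi)\alpha=0$.
By right exactness of $\Omega^1$, we have $\alpha=-\Omega^1(\iota^{k-1})\beta$ for some $\beta\in\Omega^1S^{k-1}E$.
Now $0=\Sp\alpha=\Omega^2(\iota^{k-2})\delta\beta$, so $\beta\in S^kE$ and $(0,\alpha)=\iota^k\beta$.

(i) The claim applies to $k=2$.
For surjectivity, take $\xi\in J^1E$ and lift $\Sp\xi$ to $\alpha\in\Omega^1J^1E$.
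Since $\delta\colon\Omega^1\Omega^1E\to\Omega^2E$ is surjective, there is $\beta$ with $\delta\beta=\Sp\alpha$.
Then $(\xi,\alpha+\Omega^1(\iota^1)\beta)$ lies in $J^2E$.

(ii) We use induction on $k$.
The maps $\iota^{k-1}$ and $\iota^{k-2}$ are split monomorphisms, so they stay injective after tensoring.
Hence the claim applies, and $\iota^k$ is injective by its formula.
The $k$-connection gives surjectivity and the splitting.
\end{proof}

\section{Higher order connections}\label{s:connections}
\subsection{Relation with connections on jet modules}
\begin{theo}\label{th:conn}
For every $\Omega^\bullet$, $E$ and $n\ge1$, the map $C^n\mapsto\Sp C^n$ is a bijection from the $n$-connections on $E$ to the connections $\nabla$ on $J^{n-1}E$ such that
\begin{enumerate}
\item $\Omega^1(\pi)\nabla=\Sp$;
\item $\Omega^2(\pi)R_\nabla=0$.
\end{enumerate}
Its inverse is given by $C^n\xi=(\xi,\nabla\xi)$.
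\end{theo}
\begin{proof}
The $A$-linear sections of $J^1J^{n-1}E\to J^{n-1}E$ are exactly the maps $\xi\mapsto(\xi,\nabla\xi)$ with $\nabla$ a connection.
By \eqref{eq:pairs}, such a section has values in $J^nE$ if and only if (i) holds and $\Sp\nabla=0$.
If (i) holds, then \eqref{eq:nat} gives $\Omega^2(\pi)d_\nabla=\Sp$ on $\Omega^1J^{n-1}E$, and therefore $\Sp\nabla=\Omega^2(\pi)R_\nabla$.
\end{proof}
In \cite[Theorem~4.18]{FMW25}, the place of (ii) is taken by the condition
\begin{equation}\label{eq:old}
R_\nabla\text{ has values in the image of }\Omega^2(\iota^{n-1})\colon\Omega^2S^{n-1}E\to\Omega^2J^{n-1}E.
\end{equation}
\begin{cor}\label{co:old}
Theorem~\ref{th:conn} holds with \eqref{eq:old} in place of \textup{(ii)} in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $n\le3$;
\item the $(n-1)$-jet sequence is right exact, e.g.\ if $E$ has $k$-connections for all $k<n$;
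\item $\Omega^2$ is flat as a right module, and the $(n-1)$-jet sequence is exact in the middle.
\end{enumerate}
\end{cor}
\begin{proof}
In cases (b) and (c) we have $\ker\Omega^2(\pi)=\im\Omega^2(\iota^{n-1})$.
Case (a), and the example in (b), follow from Lemma~\ref{le:exact}.
\end{proof}
Case (c) contains \cite[Theorem~4.18]{FMW25} for $n>1$.
The bound in (a) is optimal, cf.\ Proposition~\ref{pr:counter}.

\subsection{Systems of higher order connections}
Put $G_n=\bigoplus_{k=0}^nS^kE$, and let $p\colon G_n\to G_{n-1}$ be the projection.
\begin{defi}
A \emph{Fedosov connection} on $E$ is a family of maps $D\colon G_n\to\Omega^1G_{n-1}$ which makes $(G_\bullet,p,D)$ a Spencer tower and restricts to $-\delta$ on the top summand $S^nE$.
\end{defi}
In other words, $D$ is flat, and is the sum of $-\delta$, of a connection on each $S^kE$, and of $A$-linear terms raising the symmetric degree.
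\begin{theo}\label{th:fedosov}
Systems of higher order connections on $E$ are in bijection with Fedosov connections on $E$.
Corresponding data are related by an isomorphism of towers $\Phi\colon G_\bullet\to J^\bullet E$, where
\begin{equation}\label{eq:Phi}
\Phi_0=\id_E,\qquad\Phi_n=(C^n\Phi_{n-1},\iota^n)\colon G_{n-1}\oplus S^nE\longrightarrow J^nE.
\end{equation}
\end{theo}
\begin{proof}
Given a system, the maps \eqref{eq:Phi} are isomorphisms by Lemma~\ref{le:exact}(ii), and $\pi\Phi_n=\Phi_{n-1}p$.
Transporting $\Sp$ along them gives a Fedosov connection, since $\Sp\iota^n=-\Omega^1(\iota^{n-1})\delta$.

Conversely, given $D$, let $\Phi$ be the morphism extending $\id_E$, cf.\ Proposition~\ref{pr:univ}.
The inclusions $S^nE\to G_n$ form a morphism of towers, so $\Phi_n$ restricts to $\iota^n$ by uniqueness.
Suppose that $\Phi_k$ is invertible for $k<n$.
Then $C^k=\Phi_k|_{G_{k-1}}\Phi_{k-1}^{-1}$ is a $k$-connection for each $k\le n$.
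Lemma~\ref{le:exact}(ii) shows that $\Phi_n=(C^n\Phi_{n-1},\iota^n)$ is invertible as well.
We obtain a system, and the two constructions are mutually inverse by the uniqueness of $\Phi$.
\end{proof}

\subsection{Building higher order connections}
\begin{prop}\label{pr:obstruction}
Let $n\ge1$, and suppose that $E$ has $k$-connections for all $k\le n$.
If $S^nE$ has a connection, there is a canonical class
\[
\kappa_n\in\Hom(J^nE,\Omega^2S^{n-1}E)\big/\delta\circ\Hom(J^nE,\Omega^1S^nE).
\]
The module $E$ has an $(n+1)$-connection if and only if $S^nE$ has a connection and $\kappa_n=0$.
\end{prop}
\begin{proof}
The jet sequences of order at most $n$ split, so they stay exact after tensoring.
Let $\lambda^n$ be the retraction of $\iota^n$ with kernel $\im C^n$.
As in \cite[Proposition~5.13]{FMW25}, a connection $\nabla$ on $J^nE$ gives the connection $\Omega^1(\lambda^n)\nabla\iota^n$ on $S^nE$.
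Conversely, a connection $\nabla'$ on $S^nE$ gives the connection $\nabla=\Omega^1(C^n)\Sp+\Omega^1(\iota^n)\nabla'\lambda^n$, which satisfies $\Omega^1(\pi)\nabla=\Sp$.

For any $\nabla$ with this property, $\Sp\nabla=\Omega^2(\pi)R_\nabla$ is $A$-linear, and $\Omega^2(\pi)\Sp\nabla=\Sp\Sp=0$.
Hence $\Sp\nabla=\Omega^2(\iota^{n-1})\kappa_\nabla$ for a unique $\kappa_\nabla\in\Hom(J^nE,\Omega^2S^{n-1}E)$.
The other such connections are $\nabla+\Omega^1(\iota^n)\varphi$ with $\varphi\in\Hom(J^nE,\Omega^1S^nE)$, and they give $\kappa_\nabla-\delta\varphi$.
Let $\kappa_n$ be the class of $\kappa_\nabla$, and apply Theorem~\ref{th:conn}.
\end{proof}
\begin{rmk}
If $\pi\colon J^{n+1}E\to J^nE$ is surjective, then $\kappa_\nabla$ has values in $\im\delta$.
Indeed, if $(\xi,\alpha)\in J^{n+1}E$, then $\alpha-\nabla\xi=\Omega^1(\iota^n)\beta$ for some $\beta$, and $\kappa_\nabla\xi=\delta\beta$.
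If moreover $S^{n+1}E$ is a summand of $\Omega^1S^nE$, then $\delta$ has an $A$-linear section over its image, and $\kappa_n=0$.
This is the situation of \cite[Corollary~5.11]{FMW25}.
Proposition~\ref{pr:obstruction} thus turns that result and its partial converse, \cite[Corollary~5.14]{FMW25}, into a single criterion.
\end{rmk}

\section{Quantization}\label{s:quant}
\subsection{Splittings of the symbol exact sequence}
Following \cite{FMW25}, a \emph{natural $n$-quantization} for $E$ is a natural section of $\varsigma^n\colon\Diff^n(E,-)\to\Symb^n(E,-)$.
\begin{theo}\label{th:quant}
For every $\Omega^\bullet$, $E$ and $n\ge1$, the natural $n$-quantizations are in bijection with those $A$-linear sections $c$ of $\pi\colon\EJ^nE\to\EJ^{n-1}E$ which extend to an $A$-linear map $J^{n-1}E\to J^nE$.
The correspondence is
\[
q^n(\varsigma^n(\varphi j^n))=\varphi\circ(j^n-cj^{n-1}).
\]
In particular, if $\EJ^nE=J^nE$ and $\EJ^{n-1}E=J^{n-1}E$, they are in bijection with the $n$-connections.
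\end{theo}
\begin{proof}
Sections $q^n$ correspond to natural retractions $r=\id-q^n\varsigma^n$ of $\Diff^n(E,-)$ onto $\Diff^{n-1}(E,-)$.
Given $r$, put $T=r(j^n)\in\Diff^{n-1}(E,J^nE)$.
Naturality gives $r(\varphi j^n)=\varphi T$ for all $\varphi$.
Taking for $\varphi$ the quotient map by $\EJ^nE$, we see that $T$ has values in $\EJ^nE$.
Taking $\varphi=\pi$, we get $\pi T=j^{n-1}$.
Thus any lift $J^{n-1}E\to J^nE$ of $T$ restricts to a section $c$ as in the statement, and $c$ is determined by $cj^{n-1}=T$.

Conversely, given $c$, set $r(\varphi j^n)=\varphi cj^{n-1}$.
This is well defined, because $\varphi j^n$ determines $\varphi$ on $\EJ^nE$.
It has order at most $n-1$, because $c$ extends.
It is natural, and it fixes every operator $\psi j^{n-1}=\psi\pi j^n$.
The two constructions are mutually inverse.
\end{proof}
The last statement contains \cite[Theorem~5.7]{FMW25}, and assumes nothing about $\ker\pi$.
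Without representability, the two notions are different, cf.\ \S\ref{s:examples}.
This leads us to retain the lift as part of the operator.

\subsection{Lifted operators and total symbols}
A \emph{lifted operator} of order at most $n$ is a map $Q\in\Hom(J^nE,F)$.
By Proposition~\ref{pr:univ}, it extends uniquely to a morphism $Q_\bullet\colon J^{n+\bullet}E\to J^\bullet F$.
For $P\in\Hom(J^mF,F')$ we put $P\bullet Q=PQ_m$.

Likewise, let $\Sigma^n(E,F)=\Hom(S^nE,F)$ be the restriction symbols of degree $n$, and let $\Sigma(E,F)$ be their direct sum.
Each $x\in\Sigma^n(E,F)$ extends uniquely to a morphism $x_\bullet\colon S^{n+\bullet}E\to S^\bullet F$.
For $y\in\Sigma^m(F,F')$ we put $y\cdot x=yx_m$.
If $m=1$, this reads $y\cdot x=y\,\Omega^1(x)\delta$.

A first order operator $P\colon F\to F'$ satisfies $P(af)-aP(f)=\sigma_P(da\otimes f)$ for a unique $\sigma_P\in\Sigma^1(F,F')$, and this property characterizes first order operators among $\bk$-linear maps.
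Its unique lift is $\widetilde P=P\pi-\sigma_P\Sp$, and $\widetilde P\iota^1=\sigma_P$.
\begin{lemma}\label{le:comp}
The products $\bullet$ and $\cdot$ are associative.
For $P$ and $Q$ as above, the following hold.
\begin{enumerate}
\item $(P\pi)\bullet Q=P\bullet(Q\pi)=(P\bullet Q)\pi$.
\item $(P\bullet Q)\iota^{m+n}=(P\iota^m)\cdot(Q\iota^n)$ and $(P\bullet Q)j^{m+n}=(Pj^m)(Qj^n)$.
\item If $P,P'$ are first order operators with $\sigma_{P'}\cdot\sigma_P=0$, then $P'P$ is a first order operator, and $\widetilde{P'}\bullet\widetilde P=\widetilde{P'P}\,\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Uniqueness in Proposition~\ref{pr:univ} gives
\[
(P\bullet Q)_i=P_iQ_{m+i},\qquad(Q\pi)_i=Q_i\pi,\qquad Q_i\iota^{n+i}=\iota^i(Q\iota^n)_i,
\]
as well as the analogue of the first formula for symbols.
This proves associativity, (i), and the first half of (ii).
The recursion for $Q_i$ and the equality $\Sp j^k=0$ give $Q_ij^{n+i}=j^iQj^n$, whence the second half.
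In (iii), the map $\widetilde{P'}\bullet\widetilde P$ vanishes on $\im\iota^2$ by (ii).
By Lemma~\ref{le:exact}(i), it factors through $\pi$, and the factor is a lift of $P'P$.
\end{proof}
\begin{defi}
A \emph{lifted quantization} for $E$ is a sequence of natural maps $q^n\colon\Sigma^n(E,-)\to\Hom(J^nE,-)$ such that $q^n(x)\iota^n=x$, and such that every $Q\in\Hom(J^nE,F)$ is uniquely of the form $\sum_{k\le n}q^k(x^k)\pi^{n,k}$.
Here $\pi^{n,k}\colon J^nE\to J^kE$ is the jet projection.
We call $\sum_kx^k$ the \emph{total symbol} of $Q$.
\end{defi}
When operators are representable and the jet sequences split, this is a natural full quantization in the sense of \cite{FMW25}.

\subsection{Star actions}
We identify $\Sigma^{\le n}(E,F)$ with $\Hom(G_n,F)$.
Thus $x\in\Hom(G_n,F)$ and $xp\in\Hom(G_{n+1},F)$ denote the same element of $\Sigma(E,F)$.
The next definition describes left star multiplication by operators of order at most one.
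\begin{defi}
Let $\cP$ be a full subcategory of the category of modules.
A \emph{star action} for $E$ on $\cP$ assigns an element $P\star x\in\Sigma(E,F')$ to each first order operator $P\colon F\to F'$ between objects of $\cP$ and each $x\in\Sigma(E,F)$.
It is required to be additive in $P$ and in $x$, and to satisfy:
\begin{enumerate}[label=(A\arabic*)]
\item $P\star x=Px$ if $P$ is $A$-linear;
\item $P\star x-\sigma_P\cdot x\in\Sigma^{\le n}(E,F')$ if $x\in\Sigma^n(E,F)$;
\item $P'\star(P\star x)=(P'P)\star x$ if $\sigma_{P'}\cdot\sigma_P=0$.
\end{enumerate}
\end{defi}
Given a system, identify $J^\bullet E$ with $G_\bullet$ by Theorem~\ref{th:fedosov}.
Then $P\star x=\widetilde P\bullet x$ is a star action on all modules, by Lemma~\ref{le:comp}.
Since $x_1=(xp,\Omega^1(x)D)$, it is given by
\begin{equation}\label{eq:action}
P\star x=Pxp-\sigma_P\,\Omega^1(x)D,\qquad x\in\Hom(G_n,F).
\end{equation}
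\begin{lemma}\label{le:action}
Suppose that every $G_n$ has a connection, and that $\cP$ contains all $G_n$, $\Omega^1G_n$ and $\Omega^2G_n$.
Then every star action on $\cP$ is given by \eqref{eq:action} for a unique Fedosov connection $D$.
\end{lemma}
\begin{proof}
Choose a connection $\nabla$ on $G_n$, and put $y=\nabla\star\id_{G_n}\in\Hom(G_{n+1},\Omega^1G_n)$.
Formula \eqref{eq:action} forces
\[
D=\nabla p-y\colon G_{n+1}\longrightarrow\Omega^1G_n.
\]
This is a $p$-connection, and it restricts to $-\delta$ on $S^{n+1}E$ by (A2).

Let $P\colon F\to F'$ be of first order and let $x\in\Hom(G_n,F)$.
The operator $Px$ has symbol $g=\sigma_P\Omega^1(x)$, so $Px=g\nabla+f$ with $f$ an $A$-linear map.
By (A1) and (A3),
\[
P\star x=(Px)\star\id_{G_n}=gy+fp=Pxp-gD,
\]
which is \eqref{eq:action}.

It remains to check the axioms of a tower.
Apply \eqref{eq:action} to $P=\nabla$ and $x=p\in\Hom(G_{n+1},G_n)$.
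As $p$ and $\id_{G_n}$ denote the same element, we get $\nabla pp-\Omega^1(p)D=yp$, i.e.\ $\Omega^1(p)D=Dp$.
Next, $d_\nabla\colon\Omega^1G_n\to\Omega^2G_n$ is a first order operator with symbol $\wedge$, and $\nabla$ has symbol $\id$.
The product of these symbols vanishes by the definition of $S^2G_n$.
Hence (A3) and (A1) give $d_\nabla\star y=R_\nabla pp$.
On the other hand, \eqref{eq:ext} gives $D=d_\nabla\Omega^1(p)+\wedge\circ\Omega^1(y)$ on $\Omega^1G_{n+1}$.
Therefore, on $G_{n+2}$,
\[
DD=d_\nabla Dp+\wedge\circ\Omega^1(y)D=R_\nabla pp-\bigl(d_\nabla yp-\wedge\circ\Omega^1(y)D\bigr)=R_\nabla pp-d_\nabla\star y=0.\qedhere
\]
\end{proof}
\begin{theo}\label{th:main}
For every exterior algebra and every module $E$, there are canonical bijections between:
\begin{enumerate}[label=(\alph*)]
\item systems of higher order connections on $E$;
\item sequences of connections on $J^nE$, $n\ge0$, satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{th:conn};
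\item Fedosov connections on $E$;
\item lifted quantizations for $E$;
\item star actions for $E$ on the category of all modules.
\end{enumerate}
If these data exist, then all jet sequences of $E$ are split exact.
\end{theo}
\begin{proof}
Theorems~\ref{th:conn} and~\ref{th:fedosov} identify (a), (b) and (c), and Lemma~\ref{le:exact} gives the last statement.

By the Yoneda lemma, a lifted quantization is a sequence of retractions $\lambda^n$ of $\iota^n$ such that every map $(\lambda^k\pi^{n,k})_k\colon J^nE\to G_n$ is invertible.
Equivalently, every map $(\pi,\lambda^n)\colon J^nE\to J^{n-1}E\oplus S^nE$ is invertible.
This says that all jet sequences are exact, with left splittings $\lambda^n$.
By Lemma~\ref{le:exact}(ii), such data are the same as (a).

For (e), by Lemma~\ref{le:action}, it suffices to show that a star action provides a connection on $G_n$.
Put $z=j^1\star\id_{G_n}\in\Hom(G_{n+1},J^1G_n)$.
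By (A1) and (A3), $\pi z=(\pi j^1)\star\id_{G_n}=p$.
Thus $z|_{G_n}$ is a $1$-connection on $G_n$.
\end{proof}

\subsection{Star products}
Write $\Sigma=\Sigma(E,E)$, so that $\Sigma^0=\End(E)$.
\begin{defi}
A \emph{star product} on $\Sigma$ is an associative $\bk$-bilinear product $\star$ with unit $\id_E$, such that
\[
b\star x=bx,\qquad y\star x-y\cdot x\in\Sigma^{\le m+n-1}\qquad\text{for }b\in\Sigma^0,\ y\in\Sigma^m,\ x\in\Sigma^n.
\]
A \emph{Schr\"odinger representation} of $\star$ is an algebra morphism $\rho$ from $(\Sigma,\star)$ to the $\bk$-linear endomorphisms of $E$, such that $\rho(b)=b$ for $b\in\Sigma^0$, and $\rho(x)$ is a first order operator with symbol $x$ for $x\in\Sigma^1$.
\end{defi}
We have set $\hbar=1$.
The formal parameter is recovered by multiplying the component of degree $m+n-k$ of $y\star x$ by $h^k$.
By Lemma~\ref{le:comp}, every system gives such a pair: after identifying $J^\bullet E$ with $G_\bullet$, we put $y\star x=y\bullet x$ and $\rho(x)=xj^n$ for $x\in\Hom(G_n,E)$.
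When operators are representable, this is the star product of \cite[\S5.4]{FMW25}.

Let $\add(E)$ be the category of summands of finite sums of copies of $E$.
\begin{theo}\label{th:star}
Suppose that $\Omega^2E$ and all $S^nE$ lie in $\add(E)$.
Then the construction above is a bijection from the systems of higher order connections on $E$ to the pairs $(\star,\rho)$ consisting of a star product on $\Sigma$ and a Schr\"odinger representation.
\end{theo}
The hypothesis holds for $E=A$ whenever $\Omega^2$ and the $S^nA$ are finitely generated projective left modules.
It also holds for every vector bundle of positive constant rank on a manifold.
Exactness of the jet sequences is not assumed; it follows from the existence of $(\star,\rho)$.
\begin{proof}
Let $(\star,\rho)$ be given, and put $\cP=\add(E)$.
This category contains every $G_n$, and is closed under $\Omega^1$ and $\Omega^2$.
For each $F$ in $\cP$, fix $A$-linear maps $u\colon F\to E^r$ and $v\colon E^r\to F$ with $vu=\id$, taking identities when $F=E$.
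For $F=\Omega^1E$, the map $u$ is a column of elements of $\Sigma^1$, and $v\rho(u)$ is a connection on $E$.
Passing to sums and summands, every object of $\cP$ has a connection.

\emph{Step 1: a star action on $\cP$.}
Comparing symbols shows that $\rho\colon\Sigma^{\le1}\to\Diff^1(E,E)$ is bijective.
Via $u$, identify $\Sigma(E,F)$ with the columns $x\in\Sigma^{\oplus r}$ such that $uvx=x$.
Let $P\colon F\to F'$ be of first order.
There is a unique matrix $\overline P$ over $\Sigma^{\le1}$ with $\rho(\overline P)=u'Pv$, and uniqueness gives $u'v'\overline P=\overline P$.
Define $P\star x$ to be the matrix product $\overline P\star x$.
Axioms (A1) and (A2) follow from the definition of a star product.
If $\sigma_{P'}\cdot\sigma_P=0$, then the part of degree two of $\overline{P'}\star\overline P$ is $u''(\sigma_{P'}\cdot\sigma_P)S^2(v)=0$.
So this matrix has entries in $\Sigma^{\le1}$, and $\rho$ maps it to $u''P'Pv$.
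It therefore equals $\overline{P'P}$, which proves (A3).

Lemma~\ref{le:action} now gives a Fedosov connection $D$, and hence a system.
If $(\star,\rho)$ comes from a system, then $\overline P$ is the matrix of the lift of $u'Pv$.
In that case the star action just constructed is the one of that system, and the uniqueness of $D$ returns the system.
This proves injectivity.
For surjectivity, we show that $D$ induces the given $\star$ and $\rho$.
Let $\nabla$ be a connection on $G_m$, and let $y=\nabla\star\id_{G_m}=\nabla p-D$.

\emph{Step 2: the product.}
Let $\tau\in\Sigma^{\le n}$.
Right multiplication of columns by $\tau$ preserves each $\Sigma(E,F)$ and commutes with the star action.
Put $\tau_m=\id_{G_m}\star\tau\in\Hom(G_{m+n},G_m)$.
By (A1),
\begin{equation}\label{eq:right}
x\star\tau=x\tau_m\qquad\text{for all }x\in\Hom(G_m,F).
\end{equation}
Applying this in degree $m+1$ to $p$ gives $p\tau_{m+1}=\tau_mp$.
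Applying it to $y$, and using \eqref{eq:action}, gives
\[
(\nabla p-D)\tau_{m+1}=\nabla\star\tau_m=\nabla\tau_mp-\Omega^1(\tau_m)D.
\]
Hence $D\tau_{m+1}=\Omega^1(\tau_m)D$.
Thus $\tau_\bullet$ is the unique morphism $G_{n+\bullet}\to G_\bullet\cong J^\bullet E$ extending $\tau$, and \eqref{eq:right} says that $\star$ agrees with $\bullet$.

\emph{Step 3: the representation.}
Applied to columns, $\rho$ maps $\Sigma(E,F)$ to $\bk$-linear maps $E\to F$, and $\rho(P\star x)=P\rho(x)$.
With $\gamma_m=\rho(\id_{G_m})$, we obtain $\rho(x)=x\gamma_m$ for $x\in\Hom(G_m,F)$.
The choices $x=p$ and $x=y$ give $p\gamma_{m+1}=\gamma_m$ and $y\gamma_{m+1}=\nabla\gamma_m$, so $D\gamma_{m+1}=0$.
Since $\gamma_0=\id_E$, Lemma~\ref{le:pairs} yields $\gamma_m=j^m$.
\end{proof}
We can also measure how much is lost by forgetting $\rho$.
Let
\[
Z=\{\theta\in\Omega^1\mid a\theta=\theta a\text{ for all }a\in A,\ d\theta=\theta\wedge\theta\}.
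\]
For $\theta\in Z$, the form $d\theta$ commutes with $A$, so differentiating $a\theta=\theta a$ shows that $\theta$ anticommutes with $\Omega^1$.
It follows that $Z$ is an additive group.
On a manifold, it is the group of closed $1$-forms.
\begin{cor}\label{co:fibre}
Let $E=A$, and let $\Omega^2$ and all $S^nA$ be finitely generated projective left modules.
Then $Z$ acts freely on Fedosov connections by $D_\theta=D+\theta\otimes p$.
Two systems have the same star product if and only if they lie in the same orbit.
\end{cor}
\begin{proof}
If $\theta$ commutes with $A$, then $D_\theta$ is a $p$-connection which commutes with $p$ and agrees with $D$ on the top summand.
For $Dg=\sum_i\omega_i\otimes g_i$, formula \eqref{eq:ext} gives
\begin{equation}\label{eq:twist}
D_\theta D_\theta g=(d\theta-\theta\wedge\theta)\otimes ppg-\sum_i(\theta\wedge\omega_i+\omega_i\wedge\theta)\otimes pg_i.
\end{equation}
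Thus $Z$ acts, and the action is free because $p\colon G_1\to A$ is surjective.
The morphisms $G_{n+\bullet}\to G_\bullet$ are the same for $D$ and $D_\theta$, so their star products agree.

Conversely, let $D$ and $D'$ have the same star product, and consider the $A$-linear maps $\Theta_n=D'-D\colon G_{n+1}\to\Omega^1G_n$.
As $\Theta_0$ vanishes on $S^1A$, we have $\Theta_0(g)=(pg)\theta$ for some $\theta\in\Omega^1$.
For $\tau\in\Hom(G_n,A)$, the maps $\tau_m$ of Step 2 depend only on $\star$, so they commute with both $D$ and $D'$.
Hence
\[
\Omega^1(\tau)\Theta_n(g)=\Theta_0(\tau_1g)=\tau(pg)\,\theta.
\]
For $n=0$, this says that $\theta$ commutes with $A$.
For general $n$, it then gives $\Theta_n=\theta\otimes p$, since $G_n$ is finitely generated projective.
Finally, evaluate \eqref{eq:twist} on $g=j^2(1)$, formed with respect to $D$.
As $Dg=0$ and $ppg=1$, we get $d\theta=\theta\wedge\theta$.
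\end{proof}

\section{Examples}\label{s:examples}
\subsection{Higher order connections on simplicial complexes}
Let $X$ be a finite simplicial complex with ordered vertices.
Its cochains, with the cup product, form an exterior algebra over the functions on the vertices.
Indeed, the basis cochain of an edge $u<v$ is $\omega_{uv}=e_u\,de_v$, and the other basis cochains of positive degree are products of these.
We also use quotients of this algebra, in which the coefficient ring $\Lambda_s$ of a simplex $s$ may depend on $s$.

Write $M_v=e_vM$ and $\vartheta=\sum\omega_{uv}$, so that $da=\vartheta a-a\vartheta$.
Every $p$-connection $M\to\Omega^1N$ has the form $D=\vartheta\otimes p-\varphi$, with $\varphi$ an $A$-linear map having components $\varphi_{uv}\colon M_u\to\Lambda_{uv}\otimes N_v$.
On a triangle $u<v<w$, formula \eqref{eq:ext} reads
\[
(D\alpha)(uvw)=p\alpha(vw)-p\alpha(uw)+\varphi_{vw}\alpha(uv).
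\]
In particular, a connection $\vartheta\otimes\id-\psi$ has curvature $\psi_{uw}-\psi_{vw}\psi_{uv}$.

Write $\Sp=\vartheta\otimes\pi-\varphi$, and substitute $\alpha=\vartheta\otimes\xi-\beta$ in \eqref{eq:pairs}.
Then $J^n_u=(J^nE)_u$ consists of the tuples formed by $\xi\in J^{n-1}_u$ and by $\beta_v\in\Lambda_{uv}\otimes J^{n-1}_v$, for each edge $u<v$, such that
\begin{equation}\label{eq:simp}
\pi\beta_v=\varphi_{uv}\xi\ \text{ for each edge }uv,\qquad\varphi_{vw}\beta_v=\pi\beta_w\ \text{ in }\Lambda_{uvw}\otimes J^{n-2}_w\text{ for each triangle }uvw.
\end{equation}
On such a tuple, $\pi$ returns $\xi$ and $\varphi_{uv}$ returns $\beta_v$.
\begin{prop}\label{pr:counter}
For every $n\ge4$, there are an exterior algebra over $\bk=\Z$ and a module $E$ which has exactly four $n$-connections, while exactly two connections on $J^{n-1}E$ satisfy \eqref{eq:old} and condition \textup{(i)} of Theorem~\ref{th:conn}.
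\end{prop}
\begin{proof}
First let $n=4$.
Let $X$ consist of the subsets of $\{1,\dots,6\}$ which do not contain both $3$ and $6$.
Let $Y$ be the subcomplex formed by all vertices, the edges $34$ and $35$, and the triangle $456$ with its faces.
Take $\Omega^\bullet=C^\bullet(X;\Z)/2C^\bullet(X,Y;\Z)$.
Thus $\Lambda_s=\Z$ for $s\in Y$, and $\Lambda_s=\Z/2$ otherwise.
Let $E$ be $\Z$ at the vertex $6$ and zero elsewhere.

With $L=\{(x,y)\in\Z^2\mid x\equiv y\bmod2\}$, the equations \eqref{eq:simp} give
\[
\begin{array}{c|cccccc}
u&1&2&3&4&5&6\\\hline
J^1_u&\Z/2&\Z/2&0&\Z&\Z&\Z\\
J^2_u&\Z/2&\Z/2&\Z^2&\Z&\Z&\Z\\
J^3_u&\Z/2&\Z/2&L&\Z&\Z&\Z
\end{array}
\]
To see this, note that $J^1_u$ records $\beta_6$.
In order two, at $u\in\{1,2,4,5\}$, the edge $u6$ and the triangles $uv6$ force $\beta_v=\xi$ for all $v\ne3$.
At $u=3$, the pair $(\beta_4,\beta_5)$ is unconstrained.
In order three, the edge equations determine $\beta_v$ from $\xi$ for all $v\ne3$.
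For $u=1,2$, the triangles $u34$ and $u35$ force $\beta_3=(\xi,\xi)$.
For $u=3$, the triangle $345$ imposes the congruence defining $L$.
The remaining equations hold identically.

So $\pi\colon J^3E\to J^2E$ is the identity at $u\ne3$, and the inclusion $L\subset\Z^2$ at $u=3$.
It is injective, whence $\iota^3=0$.
Condition \eqref{eq:old} therefore says that $R_\nabla=0$.

For a connection $\nabla=\vartheta\otimes\id-\psi$ on $J^3E$, condition (i) reads $\pi\psi_{uv}=\varphi_{uv}$.
For $v\ne3$ this determines $\psi_{uv}$: it is a coordinate projection if $u=3$, and sends $1$ to $1$ otherwise.
The kernel of $L/2L\to(\Z/2)^2$ has order two, and is generated by the class $k$ of $(2,0)$.
Hence there are four solutions, given by
\[
\psi_{13}(1)=(1,1)+c_1k,\qquad\psi_{23}(1)=(1,1)+c_2k,\qquad c_1,c_2\in\Z/2.
\]
Their curvature vanishes on every triangle except $123$, where it sends $1$ to $(c_1-c_2)k$.
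This is annihilated by $\Omega^2(\pi)$, so all four are $4$-connections by Theorem~\ref{th:conn}.
Only the two with $c_1=c_2$ are flat.

For $n=4+r$, attach a path $6<7<\dots<6+r$ to both $X$ and $Y$, and move the support of $E$ to its last vertex.
At a vertex $v\ge6$, the module $J^m_v$ is $\Z$ for $m\ge6+r-v$ and zero otherwise, and the projections between the nonzero ones are identities.
There are no new triangles.
Hence the computation at the original vertices is repeated with all orders raised by $r$.
\end{proof}
\begin{eg}\label{eg:field}
Let $\bk$ be a field, and let $\Omega^\bullet$ be the cochain algebra of the union of the triangles $345$ and $456$.
Let $E$ be $\bk$ at the vertex $6$ and zero elsewhere.
As above, $J^2_3=\bk^2$, while $J^3_3$ is the diagonal.
So $E$ has no $3$-connection.

However, $A=\bk^4$ is semisimple, so natural $n$-quantizations exist for all $n$, by Theorem~\ref{th:quant}.
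Moreover, no edge starts at $6$, so $\Hom(S^nE,E)=0$ for $n\ge1$.
Thus $\Sigma=\bk$ has a star product with a Schr\"odinger representation, and Theorem~\ref{th:star} is false without its hypothesis.
\end{eg}

\subsection{Quantization in the absence of two-forms}
If $\Omega^2=0$, then $S^{n+1}E=\Omega^1S^nE$.
Any choice of connections $\nabla$ on the modules $S^nE$ gives a Fedosov connection $D=\nabla p-\delta$.
For this choice, $j^ne=(e,\nabla e,\dots,\nabla^ne)$.
\begin{eg}\label{eg:martinet}
Let $A=\R[x,y,z]$, and consider the Martinet vector fields $X=\partial_x$ and $Y=\partial_y+x^2\partial_z$.
Let $\Omega^1$ be free on central generators $dx,dy$, with $df=X(f)\,dx+Y(f)\,dy$, and let $\Omega^{\ge2}=0$.
The trivial connections give a system of higher order connections on $A$, and $\Diff^n(A,A)$ is the $A$-span of the words of length at most $n$ in $X$ and $Y$.

We have $[X,Y]=2x\partial_z$ and $[X,[X,Y]]=2\partial_z$.
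The module $\Diff^2(A,A)$ is spanned by $1,X,Y,X^2,XY,Y^2$ and $x\partial_z$.
It does not contain $\partial_z$, because $1,X,Y,X^2,XY,Y^2,\partial_z$ are linearly independent over $A$.
Hence $\varsigma^3(\partial_z)$ is a nonzero element of $\Symb^3(A,A)$ annihilated by $x$.
Since $\Diff^3(A,A)$ is torsion free, $\varsigma^3$ has no $A$-linear section.
So there is no natural $3$-quantization in the sense of \cite{FMW25}, although Theorems~\ref{th:main} and~\ref{th:star} apply.
\end{eg}
\begin{eg}
Let $A=\bk[x]$ with its de Rham algebra, where $\bk$ is a field of characteristic $\ell>0$.
Then $\Sigma(A,A)=\bk[x,\xi]$.
For the trivial connections, \eqref{eq:action} gives $\xi\star(f\xi^n)=f\xi^{n+1}+f'\xi^n$, so the star product is that of the Weyl algebra.
Since $\rho(\xi^\ell)=\partial_x^\ell=0$, representability fails for all $n\ge\ell$, and $\Symb^n(A,A)=0$ in these degrees.
Thus the lifted operators retain the whole phase plane, whereas the symbols of ordinary operators stop in degree $\ell-1$.
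\end{eg}

\begin{thebibliography}{FMW25}
\bibitem[BNW98]{BNW} M.~Bordemann, N.~Neumaier, and S.~Waldmann. Homogeneous Fedosov star products on cotangent bundles I: Weyl and standard ordering with differential operator representation. \emph{Comm. Math. Phys.}, 198, 1998. arXiv:q-alg/9707030.
\bibitem[DES25]{DES} M.~Dippell, C.~Esposito, and J.~Schnitzer. Classification and reduction of homogeneous star products. arXiv:2507.02820, 2025.
\bibitem[Eas09]{Eas} M.~G. Eastwood. Higher order connections. \emph{SIGMA}, 5:082, 2009.
\bibitem[EW93]{EW} C.~Emmrich and A.~Weinstein. The differential geometry of Fedosov's quantization. arXiv:hep-th/9311094, 1993.
\bibitem[Fed94]{Fed} B.~V. Fedosov. A simple geometrical construction of deformation quantization. \emph{J. Differential Geom.}, 40:213--238, 1994.
\bibitem[FMW22]{FMW22} K.~J. Flood, M.~Mantegazza, and H.~Winther. Jet functors in noncommutative geometry. arXiv:2204.12401, 2022.
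\bibitem[FMW23]{FMW23} K.~J. Flood, M.~Mantegazza, and H.~Winther. Symbols in noncommutative geometry. arXiv:2308.00835, 2023.
\bibitem[FMW25]{FMW25} K.~J. Flood, M.~Mantegazza, and H.~Winther. Higher order connections in noncommutative geometry. arXiv:2504.05519, 2025.
\bibitem[GP26]{GP} J.~H. Gar{\dh}arsson and P.~Perrone. Dagger categories in Riemannian geometry. arXiv:2610.02257, 2026.
\bibitem[JR04]{JR} P.~Jahnke and I.~Radloff. Splitting jet sequences. \emph{Math. Res. Lett.}, 11:345--354, 2004.
\bibitem[LSX14]{LSX} C.~Laurent-Gengoux, M.~Sti\'enon, and P.~Xu. Poincar\'e--Birkhoff--Witt isomorphisms and Kapranov dg-manifolds. arXiv:1408.2903, 2014.
\bibitem[Lyc99]{Lyc} V.~Lychagin. Quantum mechanics on manifolds. \emph{Acta Appl. Math.}, 56:231--251, 1999.
\bibitem[Mar86]{Mar} M.~Marvan. A note on the category of partial differential equations. In \emph{Differential Geometry and its Applications}, Brno, 1986.
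\bibitem[Pal65]{Pal} R.~S. Palais. Differential operators on vector bundles. In \emph{Seminar on the Atiyah--Singer Index Theorem}, pages 51--93, 1965.
\bibitem[Pos19]{Pos} L.~Positselski. Relative nonhomogeneous Koszul duality. arXiv:1911.07402, 2019.
\bibitem[Sim97]{Sim} C.~Simpson. The Hodge filtration on nonabelian cohomology. In \emph{Algebraic Geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, Part 2, 1997.
\end{thebibliography}

\end{document}
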